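\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ar}{\mathrm{Arith}}
\newcommand{\Df}{\mathrm{Def}}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\qed}{\mbox{}\hfill Q.E.D.\medskip}

\title{Ramified Analysis in Arbitrary Logics and the Reals of Mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Welch showed that the ramified analytical hierarchy built with the projective game quantifiers produces the reals of a mouse. Assuming determinacy in $L(\re)$, we prove this for \emph{every} logic in $L(\re)$, and at every stage of the hierarchy, relative to a cone of reals. For a logic with finitely many quantifiers the height of the mouse is the closure ordinal, as in the theorem of Gandy and Putnam. The same argument proves Rudominer's mouse set conjecture on a cone, for all levels of $L(\re)$ at once. Without relativisation, we identify the least $\Sigma^1_n$-correct model of analysis for each $n$, and give a logic that builds it when $n$ is odd. This answers a question of Welch.
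\end{abstract}

\section{Introduction}

Our starting point is Welch's paper \cite{We}, and the question of Kennedy that lies behind it.\footnote{Keywords: ramified analysis, generalised quantifiers, mouse sets, determinacy. Classifications: 03E60, 03E45, 03E15, 03D28.} Gandy and Putnam showed that Kleene's ramified analytical hierarchy closes off at an ordinal $\beta_0$ having produced exactly the reals of $L_{\beta_0}$ (see \cite{BHP}). Boolos and Putnam \cite{BP} matched the two hierarchies level by level. Kennedy asked, in the spirit of \cite{KMV}, what happens when the underlying logic is changed.

Welch gave two answers. His main theorem says that the projective game quantifiers yield $P^{Proj}=\re\cap Q$, where $Q$ is the stack of the mice $M_n^\sharp$. He also attached a logic, and hence a model $P^\Gamma$, to each Spector class $\Gamma$. The first result identifies one model. The second provides many models without identifying them. So one may ask:
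\begin{quote}
For which logics does ramified analysis produce the reals of a mouse?
\end{quote}
We show that, after relativisation, all of them do. Our background theory is $\mathsf{ZF}+\mathsf{AD}+V=L(\re)$, in which $\mathsf{DC}$ holds. A reader who prefers $\mathsf{ZFC}$ may assume $\mathsf{AD}^{L(\re)}$ and take the quantifiers from $L(\re)$. Write $P^\LL_\alpha(x)$ for the stages of the hierarchy built with the logic $\LL$ over the real $x$, and $P^\LL(x)$ for the final model. Write $R_\gamma(x)$ for the reals of the $\gamma$th level of the stack of mice over $x$, and call these the \emph{mouse sets over $x$}.

\medskip\noindent{\bf Theorem \ref{main}} {\em Let $\LL$ be any logic. For a cone of $x$, every $P^\LL_\alpha(x)$ with $\alpha\geq1$ is a mouse set over $x$. If $\LL$ has finitely many new quantifiers, then moreover $P^\LL(x)=R_\beta(x)$, where $\beta$ is the closure ordinal of the hierarchy. One cone serves for all ordinal definable logics.}\medskip

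Thus the choice of logic affects only how fast, and how far, one travels along a single hierarchy. No scale or prewellordering property is asked of the quantifiers. The cone cannot be omitted, even for a $\Delta^1_2$ quantifier (Example (III) below). For the logics of projective correctness it can be omitted:

\medskip\noindent{\bf Theorem \ref{correct}} {\em For each $n\geq3$ there is a logic $\LL_n$, with one new quantifier, such that $P^{\LL_n}(\emptyset)$ is the least $\Sigma^1_n$-correct model of analysis. This model is $R_\beta(\emptyset)$, where $\beta$ is the closure ordinal.}\medskip

Taking the union over $n$ returns $P^{Proj}=\re\cap Q$. For even $n$ the least models were constructed in \cite{EF} and \cite{We}. A logic for odd $n$ is asked for at the end of \cite{We}.

The closest earlier results on mouse sets concern the levels of $L(\re)$. Rudominer \cite{Ru97} conjectured that the reals definable from a countable ordinal at such a level form a mouse set. The projective case is due to Martin, Steel and Woodin \cite{St95}. Further cases were obtained by Rudominer and Woodin \cite{Ru97,St16,Ru23}. Schlutzenberg \cite{Sch} treated the projective-like gaps of countable cofinality, other than successors of strong gaps. Levinson, Neeman and Sargsyan \cite[Conjecture 4.9]{LNS} conjectured a relativised form for all levels. That form follows from our general theorem (Theorem \ref{levels}). The results just cited are lightface and describe the mouse in question; ours does not settle the lightface conjecture.

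Our method is recursion theoretic. We use the game from Steel's classification of jump operators \cite{St82}, and the many-one comparison which it yields (\emph{cf.}\ \cite{Be,KM}). The connection between jumps and master codes goes back at least to \cite{Ho,St82}, and Lutz and Siskind \cite{LS} have announced work on order-preserving functions that uses mouse operators. So the idea of measuring a function on the degrees against a mouse is not ours. The new step is Theorem \ref{norm}, which shows that nothing uniform fits between the reals of a mouse and its master code.

Section 2 defines the hierarchies, Section 3 contains the games, and Section 4 proves the main theorem. Section 5 treats the correct models. We end with some consequences and questions.

\section{Extended logics and notions of definability}

We identify $\re$ with $\mathcal P(\nat)$, and write $\Ar(x)$ for the set of reals arithmetical in $x$. A \emph{model of analysis} is an $\omega$-model of full second order comprehension, identified with its set of reals. Its \emph{height} is the supremum of the types of the wellorders in it. A \emph{$\beta$-model} is one that is $\Sigma^1_1$-correct.

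A \emph{quantifier} is any set $\Q\subseteq\re$. A \emph{logic} $\LL$ is the language $\LL^2$ of analysis together with a finite or infinite sequence of quantifiers. We call $\LL$ \emph{finite} if the sequence is finite. For $M\subseteq\re$, satisfaction in $(M,\nat,+,\times,x)$ is defined with the extra clause
\[
M\models \Q n\,\varphi(n)\iff\{n\mid M\models\varphi(n)\}\in\Q .
\]
Let $\Df_\LL(M,x)$ be the set of reals $\LL$-definable over this structure with parameters from $M$. Call $M$ \emph{$\LL$-closed} if $\Df_\LL(M,\emptyset)=M$.

\begin{definition}
Put $P^\LL_0(x)=\emptyset$ and $P^\LL_{\alpha+1}(x)=\Df_\LL(P^\LL_\alpha(x),x)$, and take unions at limits. The \emph{closure ordinal} $\beta^\LL(x)$ is the least $\alpha$ with $P^\LL_{\alpha+1}(x)=P^\LL_\alpha(x)$. That stage is called $P^\LL(x)$.
\end{definition}

\noindent{\sc Examples: (I)} The game formula $\Game X\,\Phi(k,X,S)$ of \cite{We} is expressed by the quantifier $\{\{k\}\oplus S\mid \Game X\,\Phi(k,X,S)\}$. Letting $\Phi$ range over $\LL^2$, with $x=\emptyset$, gives $P^{Proj}$. We allow the new quantifiers to be nested, but no proof below changes if they are applied only to formulae of $\LL^2$.

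\medskip\noindent{\sc (II)} The model $P^\Gamma$ of \cite{We} comes from the single monotone quantifier that Harrington's theorem assigns to the Spector class $\Gamma$. Monotonicity is no restriction, since any $\Q$ is interdefinable with the monotone quantifier
\[
\{X\oplus Y\mid X\cap Y\neq\emptyset\ \vee\ (Y=\nat\setminus X\wedge X\in\Q)\}.
\]

The main argument uses just two properties of the stages.

\begin{definition}
A \emph{notion of definability} is a wellordered family $D=\pa{D_s}_s$ of partial functions from $\re$ to $\re$ such that, writing $D[x]$ for the set of all values $D_s(x)$:
\begin{itemize}
\item[(D1)] $D[x]$ depends only on the Turing degree of $x$, contains $x$, and is closed under $\oplus$ and arithmetical definability.
\item[(D2)] If $x_m\equiv_T x$ and $D_s(x_m)$ is defined for all $m\in\nat$, and $\bigoplus_m x_m\in\Ar(x)$, then $\bigoplus_m D_s(x_m)\in D[x]$.
\end{itemize}
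\end{definition}

One should think of $s$ as a definition, which may mention ordinals. Then (D2) says that one definition can be applied to a sequence of oracles at once.

\begin{lemma}\label{notion}
For each $\LL$ and $\alpha\geq1$ there is a notion of definability $D$, defined uniformly from $\LL$ and $\alpha$, with $D[x]=P^\LL_\alpha(x)$ for all $x$.
\end{lemma}
\pf A \emph{name of rank $\delta$} is a triple $s=(\delta,\varphi,\pa{s_1,\dots,s_r})$, where $\varphi(n,Y_1,\dots,Y_r)$ is a formula and the $s_j$ are names of smaller rank. Let $D_s(x)$ be the real defined over $(P^\LL_\delta(x),x)$ by $\varphi$ from the parameters $D_{s_j}(x)$. The names of rank ${<}\alpha$ are wellordered lexicographically, and they denote exactly the members of $P^\LL_\alpha(x)$. Turing equivalent reals are arithmetically interdefinable, so (D1) follows by induction.

For (D2) we show, by induction on the rank $\delta$ of $s$, that $\bigoplus_mD_s(x_m)\in P^\LL_{\delta+1}(x)$. Inductively $Z_j=\bigoplus_mD_{s_j}(x_m)$ lies in $P^\LL_\delta(x)$, and this set equals each $P^\LL_\delta(x_m)$. In $\varphi$ replace ``$t\in Y_j$'' by ``$\pa{m,t}\in Z_j$'', and replace ``$t\in x$'' by an arithmetical definition of ``$t\in x_m$''. The resulting formula in $m,n$ defines the join. \qed

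We also need the Gandy--Putnam minimality argument, in the following general form.

\begin{lemma}\label{min}
Let $\LL$ be finite, and let $B$ be an $\LL$-closed $\beta$-model of height $h$ with $x\in B$. Then $P^\LL(x)=P^\LL_h(x)\subseteq B$. If $P^\LL(x)$ is itself a $\beta$-model, then its height is $\beta^\LL(x)$.
\end{lemma}
\pf We drop $\LL$ and $x$ from the notation. Let $w\in B$ be a wellorder. Using points of $w$ in place of ordinals, we may regard names as integers. An \emph{attempt} is a real which lists, along an initial segment of $w$, the values of the names and the satisfaction relations of the stages. At its last stage it may treat only the formulae below some length. Since $\LL$ is finite, a single $\LL$-formula without set quantifiers says that a real is an attempt.

Attempts of a given extent are unique. They exist in $B$, by induction on the stage and on the length of formulae. Indeed a successor step is an instance of $\LL$-comprehension, and so is forming the union of all shorter attempts. Thus for $\alpha<h$ the set $P_\alpha$ is enumerated by a real of $B$, and so $P_h\subseteq B$.

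Say that $Y$ has \emph{rank} $\alpha$ if $Y\in P_{\alpha+1}\setminus P_\alpha$. As $B$ recognises its wellorders, the following are definable over $B$: the class $P_h$, comparison of ranks, the wellorder of $P_h$ by least names, and satisfaction in $P_{\mathrm{rank}(Y)}$, uniformly in $Y$.

Let $X$ be defined over $P_h$ by $\varphi$ from some parameters. Let $H\subseteq P_h$ be the closure of these parameters under the following operations.
\begin{itemize}
\item[(1)] Add least witnesses in $P_h$ for the existential subformulae of $\varphi$. (We regard $\forall$ as $\neg\exists\neg$.)
\item[(2)] Given $Y$ of rank $\alpha$, add the parameters of its least definition over $P_\alpha$. Given also a formula with parameters in $H\cap P_\alpha$, add the real which it defines over $P_\alpha$, or its least witness in $P_\alpha$ if it is a true existential sentence.
\end{itemize}
These countably many operations are uniformly definable over $B$. By comprehension $B$ contains an enumeration of $H$, indexed by finite terms, and contains the rank ordering on it. Hence the ranks of members of $H$ form an increasing sequence $\pa{\alpha_\xi\mid\xi<\eta}$ with $\eta<h$.

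The new quantifiers bind only number variables, so the Tarski--Vaught test is valid for $\LL$. By (2), $H\cap P_{\alpha_\xi}$ is $\LL$-elementary in $P_{\alpha_\xi}$, and $H\cap P_{\alpha_\xi+1}=\Df(H\cap P_{\alpha_\xi})$. It follows by induction that $H\cap P_{\alpha_\xi}=P_\xi$, and that $H=P_\eta$. By (1), $\varphi$ defines $X$ over $H$. So $X\in P_{\eta+1}\subseteq P_h$, which proves the first assertion.

For the second take $B=P$. We have just seen that the closure ordinal is at most $h$. For $\alpha<h$ the stage $P_\alpha$ is enumerated in $P$, so it is not all of $P$. \qed

\section{Games on a Turing degree}

We use two theorems of Martin (see \cite{MSS}). First, every degree invariant set of reals contains or is disjoint from a cone; also, countably many cones have a common subcone. Second, a set which meets every degree in a cone contains the set $[U]$ of branches of a \emph{pointed} perfect tree, that is, one recursive in each of its branches. Every $x\geq_TU$ is then Turing equivalent to a branch of $U$.

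Let $\Phi_e$ be the $e$th $\{0,1\}$-valued Turing functional, and let $W^y_a$ be the $a$th set r.e.\ in $y$. For $i=\pa{e,e'}$ we write $y=x^i$ to mean that $y=\Phi^x_e$ and $x=\Phi^y_{e'}$. In that case $x=y^{\bar\imath}$, where $\bar\imath=\pa{e',e}$.

\begin{definition}
A family of functions $F_x$ on $\nat$, given for a cone of $x$, is \emph{uniform} if there is a total recursive $v$ such that $F_{x^i}(n)=F_x(v(i,n))$ whenever $x^i$ is defined. A map $x\mapsto f(x)\subseteq\nat$ is uniform if the family of characteristic functions is.
\end{definition}

The Turing jump is uniform, and if $f$ is uniform then so is $x\mapsto f(x)'$.

\begin{lemma}[after Steel \cite{St82}]\label{game}
Let $R(a,x,b,y)$ be any relation, where $a,b\in\nat$ and $x,y\in\re$. One of the following holds for a cone of $z$.
\begin{itemize}
\item[(I)] There are $z$-recursive $h,j$ such that for all $b$, $z^{j(b)}$ is defined and $\neg R(h(b),z^{j(b)},b,z)$.
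\item[(II)] There are $z$-recursive $h,j$ such that for all $a$, $z^{j(a)}$ is defined and $R(a,z,h(a),z^{j(a)})$.
\end{itemize}
\end{lemma}
\pf Player I plays $\pa{a,e}$ and then the bits of $x$. Player II plays $\pa{b,e'}$ and then the bits of $y$. Player II wins if $y\neq\Phi^x_e$, or if $x=\Phi^y_{e'}$ and $R(a,x,b,y)$.

Suppose that $\tau\leq_Tz$ wins for II. Given $a$, the recursion theorem effectively provides $e$ such that $\Phi^z_e$ is the real $y$ that $\tau$ plays against $\pa{a,e},z$. Let $\pa{b,e'}$ be the first move of $\tau$ in this play. Since II wins, $y=z^{\pa{e,e'}}$ and $R(a,z,b,y)$. This gives (II).

Suppose that $\sigma\leq_Tz$ wins for I, with first move $\pa{a,e}$. Given $b$, find effectively $e'$ such that $\Phi^z_{e'}$ is the real $x$ that $\sigma$ plays against $\pa{b,e'},z$. Since I wins, $x=z^{\pa{e',e}}$ and $\neg R(a,x,b,z)$. This gives (I). \qed

\begin{corollary}[\emph{cf.} \cite{St82,KM}]\label{compare}
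Let $f,g$ be uniform, with $x\leq_Tf(x)$. Either $g(x)$ is r.e.\ in $f(x)$ for a cone of $x$, or for a cone of $x$ there are $x$-recursive $h_0,h_1$ with
\[
n\notin f(x)\iff h_0(n)\in g(x),\qquad n\in f(x)\iff h_1(n)\in g(x).
\]
\end{corollary}
\pf Apply the lemma to the relation ``$a\in g(x)\Leftrightarrow b\in f(y)'$'', and use uniformity to pass from $z^j$ back to $z$. In case (II), a $z$-recursive function reduces $g(z)$ to $f(z)'$. In case (I), a $z$-recursive function reduces $\nat\setminus f(z)'$ to $g(z)$. Both $f(z)$ and its complement are many-one reducible to $\nat\setminus f(z)'$. \qed

By a \emph{norm} we mean a map $\nu:\nat\to\lambda\cup\{\infty\}$, where $\lambda$ is a limit ordinal and every value below $\lambda$ is taken. For a uniform family of norms $\nu_x$, the length $\lambda(x)$ is degree invariant. We put $T_\xi(x)=\{n\mid\nu_x(n)<\xi\}$ and $T(x)=T_{\lambda(x)}(x)$.

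\begin{theorem}\label{norm}
Let $f$ be uniform with $x\leq_Tf(x)$, and let $\nu_x$ be a uniform family of norms. Suppose that for a cone of $x$, and for all $\xi<\lambda(x)$:
\begin{itemize}
\item[(a)] the relation $\nu_x(m)\leq\nu_x(n)<\xi$ is recursive in $f(x)$;
\item[(b)] $f(x)\not\leq_Tx\oplus T_\xi(x)$.
\end{itemize}
Then $T(x)$ is r.e.\ in $f(x)$ for a cone of $x$.
\end{theorem}

No uniformity in $\xi$ is assumed in (a). The game that supplies it is modelled on the proof of Moschovakis' Coding Lemma \cite[7D]{Mo}.\medskip

\pf The conclusion is a degree invariant property of $x$. So suppose that on a cone $T(x)$ is not r.e.\ in $f(x)$, and work in that cone. By (a), $\lambda(x)\leq\omega_1^{f(x)}$.

Put $\pi_x(a)=\xi$ if $\xi\leq\lambda(x)$ and $W^{f(x)}_a=T_\xi(x)$. If there is no such $\xi$, leave $\pi_x(a)$ undefined. By (a) and our supposition, the values of $\pi_x$ are exactly the ordinals below $\lambda(x)$. Let $v$ witness the uniformity of $\nu$. If $y=x^i$, then $T_\xi(x)=\{n\mid v(\bar\imath,n)\in T_\xi(y)\}$, and $f(y)$ is computed from $f(x)$ uniformly in $i$. So there is a total recursive $w$ such that
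\begin{equation}\tag{$*$}
\pi_x(w(i,a))=\pi_{x^i}(a)\quad\text{whenever the right hand side is defined.}
\end{equation}
Apply Lemma \ref{game} to the relation
\begin{center}
``if $\pi_x(a)$ is defined, then $\pi_y(b)$ is defined and $\pi_y(b)>\pi_x(a)$''.
\end{center}
Fix a sufficiently large $z$, and omit it from the notation. With $h,j$ as in the lemma, put $h^*(a)=w(j(a),h(a))$. This function is recursive in $f$.

\emph{Case (I).} By $(*)$, $\pi(h^*(b))$ is defined for every $b$, and it is at least $\pi(b)$ when that is defined. As $\lambda$ is a limit, $T=\bigcup_bW^f_{h^*(b)}$. So $T$ is r.e.\ in $f$, a contradiction.

\emph{Case (II).} By $(*)$, whenever $\pi(a)$ is defined, $\pi(h^*(a))$ is defined and larger. By \cite{Ha} there is an $f$-recursive linear order $\prec$ of $\nat$ whose wellordered initial part $O$ has type $\omega_1^f$. In particular $O$ is not hyperarithmetical in $f$. The recursion theorem gives a total recursive $k$ with
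\[
W^f_{k(c)}=\bigcup_{c'\prec c}W^f_{h^*(k(c'))}\qquad\text{for all }c.
\]
A union of sets $T_\xi$ is again of this form. So, by induction along $O$, the ordinal $\pi(k(c))$ is defined for $c\in O$ and is strictly increasing in $c$. These ordinals lie below $\lambda\leq\omega_1^f$, so they are cofinal in $\lambda$. Thus:
\begin{center}
if $c\in O$ then $W^f_{k(c)}=T_\xi$ for some $\xi<\lambda$; \quad if $c\notin O$ then $W^f_{k(c)}\supseteq T$.
\end{center}
Now apply Corollary \ref{compare} to $f$ and $T$. Its first alternative fails, so we have $h_0,h_1$ as in the second. The set
\[
C=\{h_0(n)\mid n\notin f\}\cup\{h_1(n)\mid n\in f\}
\]
is r.e.\ in $f$ and is contained in $T$. If $C\subseteq T_\xi$ with $\xi<\lambda$, then $n\in f\Leftrightarrow h_1(n)\in T_\xi$, contrary to (b). Therefore
\[
c\in O\iff C\not\subseteq W^f_{k(c)} .
\]
This makes $O$ arithmetical in $f$, a contradiction. \qed

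\section{The models of ramified analysis are mouse sets}

Let $Lp(x)$ be the stack of all sound, $\omega_1$-iterable $x$-premice that project to $\omega$. Its levels are $\JJ_\gamma(x)$ for $1\leq\gamma\leq\ell(x)$, the last being $Lp(x)$ itself. The universe of $\JJ_\gamma(x)$ is written $J_\gamma$, and $J_1$ is the rudimentary closure of $V_\omega\cup\{V_\omega,x\}$. The \emph{mouse sets over $x$} are the sets $R_\gamma(x)=\re\cap J_\gamma$. Thus $R_1(x)=\Ar(x)$ and $R_2(x)=\Ar(x^{(\omega)})$. We also put $R_0(x)=\emptyset$. Call $\gamma<\ell(x)$ an \emph{index} if $R_{\gamma+1}(x)\neq R_\gamma(x)$.

We use the following facts. The first two are basic fine structure \cite{MS,SZ,St10}. The third is the mouse capturing theorem for $L(\re)$ of Steel and Woodin (see \cite{St16}).
\begin{itemize}
\item[(M1)] The sets $R_\gamma(x)$ increase continuously with $\gamma$, and are closed under $\oplus$ and arithmetical definability. $R_{\gamma+1}(x)$ is the set of reals definable over $\JJ_\gamma(x)$. The universe of an active level is admissible. If $x\equiv_Ty$, then $Lp(x)$ and $Lp(y)$ differ only in the interpretation of the constant for the real, and their levels have the same projecta and standard parameters.
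\item[(M2)] Let $\gamma>1$ be an index. Then $R_{\gamma+1}(x)$ contains a code for $\JJ_\gamma(x)$, and there is $n$ such that this level has $\rho_{n+1}=\omega<\rho_n$. Its $n$th reduct $\cA$ is an amenable structure with universe $J_\eta$, for some $1<\eta\leq\gamma$. If $p$ is the standard parameter of $\cA$, and $t$ is the $\Sigma_1$-theory of $(x,p)$ in $\cA$ (the \emph{master code}), then $R_{\gamma+1}(x)=\Ar(t)$.
\item[(M3)] Every real which is ordinal definable from $x$ belongs to $Lp(x)$.
\end{itemize}
In forming the reducts we omit the constant for $x$ from the language. Nothing is lost, since $x$ is an element of each of them. With this convention $\cA$ and $p$ depend only on $\gamma$ and the degree of $x$.

\begin{lemma}\label{master}
To each $x$ and each index $\gamma\geq1$ one can assign a norm $\nu^\gamma_x$, of some length $\lambda$, so that the following hold, where $T^\gamma(x)=\{n\mid\nu^\gamma_x(n)<\infty\}$.
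\begin{itemize}
\item[(i)] $R_{\gamma+1}(x)=\Ar(x\oplus T^\gamma(x))$.
\item[(ii)] For $\xi<\lambda$, the relation $\nu^\gamma_x(m)\leq\nu^\gamma_x(n)<\xi$ belongs to $R_\gamma(x)$.
\item[(iii)] There is a recursive $v$, independent of $x$ and $\gamma$, with $\nu^\gamma_{x^i}(n)=\nu^\gamma_x(v(i,n))$.
\end{itemize}
\end{lemma}
\pf Suppose first that $\gamma=1$. Give $\pa{\pa{m,k},e}$ the value $m$ if $\Phi^x_e$ is total and $k\in(\Phi^x_e)^{(m)}$, and the value $\infty$ otherwise. Then (i) and (ii) are clear.

Now let $\gamma>1$, and take $\cA,\eta,p$ from (M2). If $\eta$ is a limit, let $\pa{U_\xi\mid\xi<\theta}$ list those $J_\zeta$ with $1\leq\zeta<\eta$ that contain $p$. If $\eta=\zeta+1$, let it list those stages of Jensen's $S$-hierarchy between $J_\zeta$ and $J_\eta$ that contain $p$; here $\theta=\omega$. In both cases $\theta$ is a limit, and the $U_\xi$ form an increasing chain of transitive members of $J_\eta$ with union $J_\eta$. Each contains all reals recursive in $x$, and the chain depends only on $\gamma$ and the degree of $x$. By amenability, each restriction $\cA|U_\xi$ belongs to $J_\eta$.

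Let $\pa{\varphi_m}$ list the $\Sigma_1$ formulae. Let $\nu^*(\pa{m,e})$ be the least $\xi\geq m$ such that $\Phi^x_e$ is total and
\[
\cA|U_\xi\models\varphi_m(\Phi^x_e,p),
\]
and let it be $\infty$ if there is no such $\xi$. Then $\nu^*(\pa{m,e})<\infty$ just when $\Phi^x_e$ is total and $\cA\models\varphi_m(\Phi^x_e,p)$. The set of such pairs is arithmetically equivalent, over $x$, to the master code. This gives (i).

For $\xi<\theta$ the relation $\nu^*(m)\leq\nu^*(n)<\xi$ lies in $J_\eta$. If $\eta$ is a limit, this is because the sequence of structures involved, with their satisfaction relations, belongs to some level below $\eta$. If $\eta$ is a successor, only finitely many structures and formulae are involved, and rudimentary closure suffices. Since $\gamma$ is an index, (i) shows that $\{n\mid\nu^*(n)<\infty\}\notin R_\gamma(x)$. Hence the ordinal values of $\nu^*$ are unbounded in $\theta$. Collapsing the set of these values gives a norm $\nu^\gamma_x$ satisfying (ii).

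For all $\gamma\geq 1$, the value assigned to a pair $\pa{m,e}$ depends only on $m$, $\gamma$, the function $\Phi^x_e$ and the degree of $x$. So (iii) follows by composing indices of Turing functionals. \qed

\begin{theorem}\label{general}
Let $\pa{D^t}_t$ be a wellordered family of notions of definability; it may be a definable proper class. Then for a cone of $x$, every $D^t[x]$ is a mouse set over $x$.
\end{theorem}
\pf Suppose not. By (D1), (M1) and Martin's theorem, for a cone of $x$ there is a least $t(x)$ such that $I(x)=D^{t(x)}[x]$ is not a mouse set over $x$. As $V=L(\re)$, the family is ordinal definable from a real. So by (M3) we have $I(x)\subseteq Lp(x)$ on a cone.

By (D1), $R_1(x)\subseteq I(x)$. By continuity there is a largest $\gamma=\gamma(x)$ with $R_\gamma(x)\subseteq I(x)$. Since $I(x)$ is not a mouse set, $\gamma<\ell(x)$ and
\begin{equation}\tag{$**$}
R_{\gamma}(x)\subsetneq I(x),\qquad R_{\gamma+1}(x)\not\subseteq I(x).
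\end{equation}
In particular $\gamma$ is an index. Both $t(x)$ and $\gamma(x)$ are degree invariant. Write $K(x)=R_{\gamma(x)}(x)$.

\medskip\emph{Claim 1. There is a uniform $f$ such that $x\leq_Tf(x)\in I(x)\setminus K(x)$ on a cone.}

Let $s(x)$ be the least $s$ such that, for some $y\equiv_Tx$, the real $D^{t(x)}_s(y)$ is defined and is not in $K(x)$. This too is degree invariant. Put $F(y)=D^{t(y)}_{s(y)}(y)$. The set of $y$ for which $F(y)$ is defined and is not in $K(y)$ meets every degree in a cone. So it contains $[U]$ for some pointed perfect tree $U$. For $x\geq_TU$ put
\[
f(x)=x'\oplus\{\pa{e,n}\mid \Phi^x_e\in[U],\ \Phi^x_e\equiv_Tx,\ n\in F(\Phi^x_e)\}.
\]
Composition of indices shows that $f$ is uniform. The set of $e$ satisfying the first two conditions is infinite and arithmetical in $x$. On the degree of $x$, the map $F$ is the single function $D^{t(x)}_{s(x)}$. So $f(x)\in I(x)$, by (D2) and (D1). Finally $f(x)$ computes some $F(y)\notin K(x)$, and so $f(x)\notin K(x)$.

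\medskip\emph{Claim 2. On a cone, every member of $K(x)$ is recursive in $f(x)$.}

Put $T^0(x)=\emptyset$. For indices $\delta<\gamma(x)$ and $k\geq1$, let $g_{\delta,k}(x)=(x\oplus T^\delta(x))^{(k)}$. By Lemma \ref{master}(i) these reals lie in $K(x)$, and every member of $K(x)$ is many-one reducible to one of them. As $K(x)$ is closed under complements, it suffices to show that on a cone they are all r.e.\ in $f(x)$.

Otherwise there is a fixed $k$ such that, for a cone of $x$, some $g_{\delta,k}(x)$ is not r.e.\ in $f(x)$. The least such $\delta=\delta(x)$ is degree invariant. So $g(x)=g_{\delta(x),k}(x)$ is uniform, by Lemma \ref{master}(iii). Corollary \ref{compare} now gives $f(x)\leq_Tg(x)\in K(x)$ on a cone. This contradicts Claim 1.

\medskip
The family of norms $\nu_x^{\gamma(x)}$ is uniform, by Lemma \ref{master}(iii) and the invariance of $\gamma(x)$. By Lemma \ref{master}(ii), Claim 2 gives hypothesis (a) of Theorem \ref{norm}, and Claim 1 gives hypothesis (b). So on a cone $T^{\gamma(x)}(x)$ is r.e.\ in $f(x)$. Then $R_{\gamma(x)+1}(x)\subseteq\Ar(f(x))\subseteq I(x)$, contrary to $(**)$. \qed

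It remains to locate the final model.

\begin{lemma}\label{height}
Suppose that $B=R_\gamma(x)$ is a model of analysis, and that $\gamma$ is least with $B=R_\gamma(x)$. Then $B$ is a $\beta$-model of height $\gamma$.
\end{lemma}
\pf A model of analysis is closed under hyperarithmetical reducibility, and is not of the form $\Ar(z)$ or $\mathrm{HYP}(z)$. So by (M2), $\gamma$ is a limit of indices. Each member of $B$ is therefore recursive in some $z\in R_{\delta+1}(x)$ which codes $\JJ_\delta(x)$, for an index $\delta<\gamma$. In particular the height of $B$ is at least $\gamma$.

Fix such $z$ and $\delta$. A level strictly between $\delta$ and $\omega_1^z$ contains $z$ and has height below $\omega_1^z$. So it is inadmissible, and hence passive. If $\gamma\leq\omega_1^z$, it follows that $B\subseteq L_{\omega_1^z}[z]$, so that $B=\mathrm{HYP}(z)$, which is impossible. Thus $\omega_1^z<\gamma$ for all such $z$, and the height of $B$ is exactly $\gamma$.

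The hyperjump of $z$ is hyperarithmetical in $z$ together with any wellorder of type $\omega_1^z$. So $B$ is closed under hyperjump, and is a $\beta$-model. \qed

\begin{theorem}\label{main}
Let $\LL$ be any logic. For a cone of $x$:
\begin{itemize}
\item[(i)] Every $P^\LL_\alpha(x)$ with $\alpha\geq1$, and in particular $P^\LL(x)$, is a mouse set over $x$.
\item[(ii)] If $\LL$ is finite and $\beta=\beta^\LL(x)$, then $P^\LL(x)=R_\beta(x)$. This is the least $\LL$-closed $\beta$-model containing $x$, and $\beta$ is the least ordinal for which $R_\beta(x)$ is $\LL$-closed.
\end{itemize}
One cone serves for all ordinal definable logics.
\end{theorem}
\pf Part (i) follows from Lemma \ref{notion} and Theorem \ref{general}, applied to the family indexed by $\alpha$. For the last sentence, index the family by the pairs $(\LL,\alpha)$ with $\LL$ ordinal definable.

Part (ii) holds for any $x$ such that $P^\LL(x)$ is a mouse set over $x$. For let $\gamma$ be least with $P^\LL(x)=R_\gamma(x)$. By Lemma \ref{height} this is a $\beta$-model of height $\gamma$. By Lemma \ref{min} it is the least $\LL$-closed $\beta$-model containing $x$, and $\gamma=\beta$. Any $\LL$-closed $R_\delta(x)$ is a $\beta$-model by Lemma \ref{height}, so it includes $P^\LL(x)$. Hence $\delta\geq\beta$. \qed

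\noindent{\sc Examples: (III)} \emph{The cone is needed.} Let $c$ be the $L$-least real Cohen generic over $L_{\beta_0}$. Let $\LL$ have the one quantifier $\{X\mid X\cap c\neq\emptyset\}$, which is monotone and $\Delta^1_2$. Then $c\in P^\LL(\emptyset)$. The reals of $L_{\beta_0}[c]$ form an $\LL$-closed $\beta$-model of height $\beta_0$, so by Lemma \ref{min} they include $P^\LL(\emptyset)$. But $c\notin L_{\beta_0}$, so by (M2) any mouse set over $\emptyset$ containing $c$ contains a wellorder of type $\beta_0$. Hence $P^\LL(\emptyset)$ is not a mouse set over $\emptyset$.

\section{The minimal correct models of analysis}

In this section $x=\emptyset$, and we omit it. A model $B$ is \emph{$\Sigma^1_n$-correct} if $\Sigma^1_n$ formulae with parameters from $B$ are absolute to $B$. The cases $n=1,2$ are classical \cite{BHP,EF}. So fix $k\geq1$, and let $n$ be $2k+1$ or $2k+2$.

By an \emph{$\omega$-mouse} we mean here a level of $M_{2k}$ which projects to $\omega$. These are the $\JJ_\delta$ for indices $1\leq\delta<\omega_1^{M_{2k}}$, and each is coded by its theory. Write $S(z)$ for the theory of $M^\sharp_{2k-1}(z)$. We quote the following from \cite{St95} and, for the singletons in (S2), from \cite{KMS}.
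\begin{itemize}
\item[(S1)] $M_{2k}$ is $\Sigma^1_{2k+2}$-correct. There is a $\Pi^1_{2k+1}$ set $\mathcal I$ of codes of sound premice projecting to $\omega$, which contains all codes of $\omega$-mice. Each premouse coded in $\mathcal I$ is comparable, under initial segment, with each $\omega$-mouse.
\item[(S2)] The graph of $S$ is $\Pi^1_{2k+1}$. Every nonempty $\Sigma^1_{2k+1}(z)$ set has a member recursive in $S(z)$. If $y$ is a $\Pi^1_{2k+1}(z)$ singleton which is not $\Delta^1_{2k+1}(z)$, then $S(z)$ is $\Delta^1_{2k+1}(y,z)$.
\end{itemize}
We also use the standard rearrangement of a mouse over an $\omega$-mouse as a mouse over $\emptyset$:
\begin{itemize}
\item[(S3)] If $z$ is the theory of an $\omega$-mouse, then $S(z)$ is arithmetically equivalent to the theory of an $\omega$-mouse.
\end{itemize}

For even $n$, the quantifier of $\LL_n$ is a universal $\Sigma^1_n$ set. Since $\Sigma^1_{2k+2}=\Game\Pi^1_{2k+1}$, this is the game logic of \cite{We}. For odd $n$, the quantifier of $\LL_n$ is
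\[
\{\{m\}\oplus z\mid m\in S(z)\}.
\]

\begin{lemma}\label{closed}
A set of reals is $\LL_n$-closed if and only if it is a $\Sigma^1_n$-correct model of analysis.
\end{lemma}
\pf An $\LL_n$-closed $B$ is a model of analysis. It meets every nonempty $\Sigma^1_n(z)$ set with $z\in B$. For odd $n$ this is (S2). For even $n$ it is Moschovakis' theorem that such a set has a $\Delta^1_n(z)$ member \cite[6C]{Mo}. So $B$ is $\Sigma^1_n$-correct.

Conversely, let $B$ be a $\Sigma^1_n$-correct model of analysis. It is enough to show that the restriction of the quantifier to $B$ is $\LL^2$-definable over $B$, since the quantifier can then be eliminated by induction on formulae. For even $n$ this is immediate. For odd $n$ it follows from (S2), once we know that $B$ is closed under $S$. We prove this by the usual uniformisation argument.

Let $z\in B$. The reals which are not $\Delta^1_n(z)$ form a nonempty $\Sigma^1_n(z)$ set. Pairing them with witnesses gives a nonempty $\Pi^1_{n-1}(z)$ set $A$ with no $\Delta^1_n(z)$ member. Take a $\Pi^1_n(z)$-scale $\pa{\varphi_m}$ on $A$ \cite[6C]{Mo}, and order the tuples
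\[
\psi_m(u)=(\varphi_0(u),u(0),\dots,\varphi_m(u),u(m))
\]
lexicographically. For $u\in A$, the condition ``$w\in A$ and $\psi_m(w)<\psi_m(u)$'' is uniformly $\Sigma^1_n(z)$. So the sets $A_m$ of those $u\in A$ which minimise $\psi_m$ are uniformly $\Pi^1_n(z)$. By the scale property their intersection is a singleton $\{y\}$, and $u(m)=y(m)$ for all $u\in A_m$.

By correctness $B$ meets $A$. Take $u\in A\cap B$ with $\psi_m(u)$ least. Then $u\in A_m$, since otherwise correctness would provide a smaller value inside $B$. Hence
\[
y=\{m\mid B\models\exists u\,(u\in A_m\wedge u(m)=1)\},
\]
and $y\in B$ by comprehension. By (S2), $S(z)$ is $\Delta^1_n(y,z)$. So $S(z)\in B$, by correctness and comprehension. \qed

\begin{theorem}\label{correct}
Let $n\geq3$ and $\beta=\beta^{\LL_n}$. Then $P^{\LL_n}$ is the least $\Sigma^1_n$-correct model of analysis, and $P^{\LL_n}=R_\beta$. Moreover $\beta$ is the least ordinal for which $R_\beta$ is such a model.
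\end{theorem}
\pf By Lemmas \ref{closed} and \ref{min}, $B=P^{\LL_n}$ is the least $\Sigma^1_n$-correct model of analysis. So $B\subseteq M_{2k}$, by (S1). By the proof of Theorem \ref{main}(ii), it remains only to show that $B$ is a mouse set.

A premouse coded in $\mathcal I\cap B$ cannot extend every $\omega$-mouse, since the reals of $M_{2k}$ are uncountable in $M_{2k}$. By (S1) it is therefore an $\omega$-mouse. Thus $B$ correctly recognises which of its members code $\omega$-mice. Let $\gamma$ be the supremum of the $\delta$ such that $\JJ_\delta$ is an $\omega$-mouse coded in $B$. If $\delta$ is such an ordinal then so is $\delta+1$. Hence $\gamma$ is a limit and $R_\gamma\subseteq B$.

Suppose that $n$ is even, and let $y\in B$. The statement that $y$ belongs to a premouse coded in $\mathcal I$ is true and $\Sigma^1_n$. So it holds in $B$, and $y\in R_\gamma$. Thus $B=R_\gamma$.

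Suppose that $n$ is odd. By the minimality of $B$, it suffices to show that $R_\gamma$ is a $\Sigma^1_n$-correct model of analysis. Every set is countable in $\JJ_\gamma$, so this level is passive. It is therefore the union of the $\omega$-mice coded in $B$. The $\beta$-model $B$ contains the isomorphisms between initial segments of their codes, so $\JJ_\gamma$ is interpretable in $B$. By comprehension, $R_{\gamma+1}\subseteq B$. If $R_\gamma$ were not a model of analysis, then $\gamma$ would be an index below $\omega_1^{M_{2k}}$. By (M2), $\JJ_\gamma$ would be an $\omega$-mouse coded in $B$, and then so would $\JJ_{\gamma+1}$. This contradicts the choice of $\gamma$.

Finally, every member of $R_\gamma$ is recursive in the theory $z$ of some $\omega$-mouse below $\gamma$. By Lemma \ref{closed}, $S(z)\in B$. By (S3) and the definition of $\gamma$, $S(z)\in R_\gamma$. So $R_\gamma$ is $\Sigma^1_n$-correct, by (S2). \qed

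We have $M^\sharp_{2k-1}\in P^{\LL_{2k+1}}\subseteq P^{\LL_{2k+2}}\subseteq M_{2k}$, identifying the first mouse with its theory. Since $P^{Proj}$ is the union of the models $P^{\LL_{2k+2}}$ \cite{We}, the equation $P^{Proj}=\re\cap Q$ follows. The case $n=2k+2$ of the theorem also characterises the ordinal called $\beta_{2k+1}$ in \cite{We}, as requested there.

\section{Spector classes and the levels of $L(\re)$: some conclusions}

Welch asks when one Spector class gives a strictly larger model than another. On a cone the answer is an ordinal criterion like Spector's, and no inclusion between the classes has to be assumed.

\begin{corollary}
Let $\LL,\LL'$ be finite logics, for instance those of two Spector classes. For a cone of $x$,
\[
P^\LL(x)\subseteq P^{\LL'}(x)\iff\beta^\LL(x)\leq\beta^{\LL'}(x).
\]
If the inequality is strict, then the first model is enumerated by a real of the second.
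\end{corollary}
\pf By Theorem \ref{main}(ii) the models are $R_\beta(x)$ and $R_{\beta'}(x)$, where $\beta,\beta'$ are the closure ordinals. By the proof of Lemma \ref{height}, both ordinals are limits of indices. Now apply (M2). \qed

Theorem \ref{general} also applies outside ramified analysis. Index the Jensen hierarchy of $L(\re)$ so that $V_{\omega+1}\in J_1(\re)$, and allow a constant for $V_{\omega+1}$. Following \cite{Sch}, put $y\in OD_{\alpha,n}(x)$ if there are a $\Sigma_n$ formula $\varphi$ and an infinite $\xi<\omega_1$ with this property: for every wellorder $w$ of $\nat$ of type $\xi$, $y$ is the unique real such that $J_\alpha(\re)\models\varphi(x,y,w)$.

\begin{theorem}\label{levels}
For a cone of $x$, and for all $\alpha\geq1$ and $n\geq1$, $OD_{\alpha,n}(x)$ is a mouse set over $x$.
\end{theorem}
\pf By Theorem \ref{general} it suffices to present $OD_{\alpha,n}$ as a notion of definability, uniformly in $\alpha$ and $n$. Condition (D1) holds because projective relations are $\Sigma_0$, and because two countable ordinals can be coded projectively by one.

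Each member of $J_\alpha(\re)$ is the value of a rudimentary function at finitely many members of $V_{\omega+1}$ and finitely many earlier levels, counting $V_{\omega+1}$ as a level. So it lies in the range of some ordinal definable function $G\in J_\alpha(\re)$ with domain $\re$. Take as indices the triples $s=(\psi,\xi,G)$, where $\psi$ is $\Pi_{n-1}$, $\omega\leq\xi<\omega_1$, and $G$ is such a function. Put $D_s(x)=y$ if the formula $\exists a\,\psi$ and the ordinal $\xi$ witness that $y\in OD_{\alpha,n}(x)$, and also $J_\alpha(\re)\models\psi(x,y,w,G(r))$ for some real $r$ and some $w$ of type $\xi$. Then $D[x]=OD_{\alpha,n}(x)$.

Let $\pa{x_m}$ be as in (D2), and let $w$ have type $\xi$. Consider this $\Sigma_n$ condition on $x,Y,w$:
\[
\exists G\ \exists r,u\in\re\ \forall m\ \big[(u)_m\cong w\ \wedge\ \psi\big(x_m,(Y)_m,(u)_m,G((r)_m)\big)\big].
\]
By countable choice it holds in $J_\alpha(\re)$ of $Y=\bigoplus_mD_s(x_m)$. It holds of no other $Y$, since it implies $\exists a\,\psi(x_m,(Y)_m,(u)_m,a)$ with $(u)_m$ of type $\xi$. This proves (D2). \qed

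With this reading of definability from a countable ordinal, Theorem \ref{levels} proves Conjecture 4.9 of \cite{LNS}. That conjecture asks for cofinally many $x$ for each level separately; we obtain one cone for all levels.

\medskip\noindent{\sc Examples: (IV)} Let $A$ be a set of ordinals, and let $D_s(x)$ be the $s$th real in the order of construction of $L[A,x]$. Conditions (D1) and (D2) follow from the absoluteness of that construction. So $\re\cap L[A,x]$ is a mouse set over $x$ for a cone of $x$.\medskip

Three matters remain open here.

\medskip{\em Question: Which logics, beyond those of Section 5, give a mouse set at $x=\emptyset$?}

\medskip{\em Question: Given $\LL$, can one describe a base for the cone of Theorem \ref{main} in terms of mice?}

\medskip{\em Question: Does Theorem \ref{general} remain true without (D2)?}

\medskip\noindent A positive answer to the last would give a form of Martin's conjecture, up to arithmetical equivalence, for functions above the identity.

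\end{document}
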